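\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathfrak T}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Generic non-singularity of the Boutroux curves]
{Generic non-singularity of the Boutroux curves in the Fuchsian
isomonodromy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boutroux system for the $N\times N$ Fuchsian equations
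with real exponents. Its solution is only piecewise analytic in the
positions of the poles. We prove that, nevertheless, any algebraic
relation it satisfies on an open set holds everywhere. Hence the
Boutroux curve is either always singular, or non-singular outside
finitely many submanifolds of positive codimension. For every $N$ and
every even number of poles greater than two, the second case occurs on
an open set of exponents.
\end{abstract}
\maketitle

\section{Introduction}

When its parameters are large, the sixth Painlev\'e equation is
governed by the elliptic curve
\begin{multline*}
\mu^2=\frac{\theta_0^2}{\zeta^2}+\frac{\theta_1^2}{(\zeta-1)^2}
+\frac{\theta_t^2}{(\zeta-t)^2}
+\frac{\theta_\infty^2-\theta_0^2-\theta_1^2-\theta_t^2}{\zeta(\zeta-1)}\\
+\frac{D}{\zeta(\zeta-1)(\zeta-t)}.
\end{multline*}
For real exponents, the {\em Boutroux system}
\begin{equation}\label{B}
\Re\oint_\ell\mu\,d\zeta=0\quad\text{for all closed paths $\ell$ on the
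curve}
\end{equation}
makes the modular parameter $D$ a function of $t$. The solution is a
Strebel differential \cite{S}, and the curve degenerates only along
some arcs in the $t$-plane. The same picture holds for the $2\times2$
systems with more poles. There the periods are local coordinates on
the space of the pole positions, so a vanishing period can be moved
away from zero.

Kapaev \cite{K} extended (\ref{B}) to the $N\times N$ systems. He
proved that the modulation equations have a unique differentiable
solution near a {\em non-singular} curve \cite[Theorem~3.5]{K}, and
sketched a proof that (\ref{B}) is uniquely solvable
\cite[Theorem~3.6]{K}. He also remarked, by counting equations, that
the singular curves should generically occupy a set of real
codimension one \cite[Remark~3.2]{K}. The hyperelliptic case was
developed by Bertola \cite{Be}. In arbitrary rank, Eynard and Oukassi
\cite{EO} obtained a solution by minimizing a regularized area, but
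the curve they find may be singular.

These results leave open whether the non-singular theory covers most
of the parameter space for $N\geq3$, or any part of it. The argument
used for $N=2$ breaks down, because the genus grows like $N^2$ while
the number of the pole positions does not grow at all. A singular
point might thus survive every available deformation.

Below we treat this question for the Fuchsian systems of any rank with
fixed real exponents. Let $t$ be the vector of the pole positions and
$D(t)$ the solution of (\ref{B}). We prove the following.
\begin{enumerate}
\item A polynomial in $t,\bar t,D,\bar D$ which vanishes at
$D=D(t)$ on an open set of $t$ vanishes for all $t$
(Theorem~\ref{identity}).
\item If the Boutroux curve is non-singular for {\em one} $t$, then it
is non-singular, and $D(t)$ is real analytic, for {\em all} $t$
outside finitely many submanifolds of positive codimension
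(Corollary~\ref{generic}).
\item For an even number of poles, at least four, this happens in
every rank on a non-empty open set of exponents (Theorem~\ref{exist}).
\end{enumerate}
The hypothesis in (2) cannot be dropped, see Remark~\ref{sharp}.

The main step is to show that the Zariski closure of an analytic piece
of $D(t)$ is linear in the periods. This is an analog of the linearity
and algebraicity of the orbit closures of translation surfaces
\cite{F}. Our tool is the Ax--Schanuel theorem \cite{BCFN,BT}, which
was applied to the strata of differentials in \cite{BT,BU}. The energy
function is that of \cite{EO}; a potential of this kind on the Hitchin
base appears in \cite{KS}. The use of Kirchhoff's laws for degenerating
differentials with imaginary periods comes from \cite{GKN}.

Section~\ref{basics} collects the basic facts on the spectral curves.
Section~\ref{solv} contains a proof of the unique solvability of
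(\ref{B}), which we need as a tool for arbitrarily singular curves.
Section~\ref{cont} proves (1) and (2). In Section~\ref{appl}, we
construct the non-singular Boutroux curves and discuss the limits of
the method.

\section{The spectral curves of the Fuchsian systems}\label{basics}

Let $N\geq2$, $n\geq2$, and consider the scaled equation
\[
\delta\frac{d\Psi}{d\zeta}=B(\zeta)\Psi,\qquad
B(\zeta)=\sum_{\nu=1}^n\frac{B_\nu}{\zeta-b_\nu},\qquad
B_\infty=-\sum_{\nu=1}^nB_\nu.
\]
The vector $t=(b_1,\dots,b_n)$ runs over the space $\T$ of $n$
distinct points. The eigenvalues $\theta_{\nu j}$ of $B_\nu$,
$\nu=1,\dots,n,\infty$, are the {\em exponents}. Their total sum is
zero. We always assume that they are real, and distinct for each $\nu$.

Put $p=\prod(\zeta-b_\nu)$ and $v=p\mu$. The spectral curves with
these exponents form the family
\begin{gather*}
\Gamma:\quad P(\zeta,v)=P_0(\zeta,v)+p(\zeta)\sum_{k=2}^N
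q_k(\zeta)v^{N-k}=0,\\
\deg q_k\leq k(n-1)-n-1,
\end{gather*}
where $P_0$ is one of them, chosen to be regular in $t$ and $\theta$.
The coefficients of the $q_k$ form the vector $D\in\C^g$ of the modular
parameters, $g=\frac12(n-1)N(N-1)-N+1$. We regard $\Gamma$ as a compact
curve in the total space of $\mathcal O(n-1)$. It is reduced and
connected, and has arithmetic genus $g$. The differential
$\eta=\mu\,d\zeta$ has simple poles with the residues $\theta_{\nu j}$
at $N(n+1)$ smooth points. A dot will denote the derivative along a
variation of $D$ at fixed $t$ and $\zeta$. By adjunction,
$\dot D\mapsto\dot\eta=-\dot P\,d\zeta/(pP_v)$ identifies $\C^g$ with
the space of sections of the dualizing sheaf of $\Gamma$.

Let $\Gamma^\circ$ be $\Gamma$ without the poles, and $\tilde\Gamma$
the normalization of $\Gamma$. Cohomology has real coefficients, and is
complexified when needed. The space $V=H^1(\Gamma^\circ)$ carries a
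mixed Hodge structure \cite{D} with
\[
W_1=H^1(\Gamma),\qquad H:=W_1/W_0=H^1(\tilde\Gamma).
\]
The quotient $V/W_1$ records the residues, and $[\eta]\in F^1V$. Since
the residues are real, $x=[\Re\eta]$ lies in $H^1(\Gamma)$. Let
$\tilde x$ be its image in $H$.

\begin{defn}
$\Gamma$ is a {\em Boutroux curve} if $x=0$. Thus the paths in
(\ref{B}) may pass from one branch to another at a singular point.
\end{defn}

A family is {\em equisingular} if it has a simultaneous normalization
and is topologically locally trivial together with the poles. Any
algebraic family is equisingular over a dense Zariski open set, so the
parameter space splits into finitely many equisingular {\em strata}.
Along a stratum, $\dot\eta$ is holomorphic on $\tilde\Gamma$ and
represents the Gauss--Manin derivative of $[\eta]$ in $V$. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the Hodge metric on $H$.
``Subanalytic'' means globally subanalytic, and ``definable'' refers to
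the o-minimal structure $\R_{\rm an,exp}$ \cite{vdD,DM}.

\subsection{Periods near a singular curve}

Fix $t$ and $D_0$, and surround the turning points of
$\Gamma_0=\Gamma_{D_0}$ by small discs. Over each disc, the components
of $\Gamma_0$ are contractible. Hence any
$\xi\in H^1(\Gamma_0^\circ)$ is represented by a closed form $\alpha$
vanishing over the discs. For $D$ near $D_0$, the curves $\Gamma_D$ and
$\Gamma_0$ are identified outside the discs. So $\alpha$ defines a
class $\xi^D\in H^1(\Gamma_D^\circ)$, which is flat in $D$ along the
strata. If $\xi\in H^1(\Gamma_0)$, we take $\alpha$ to vanish near the
poles too, and put
\[
s_\xi(D)=2\int_{\Gamma_D}\alpha\wedge\Im\eta.
\]
This function is real analytic near $D_0$. By Stokes' formula, its
differential $2\int\alpha\wedge\Im\dot\eta$ at $D$ depends only on
$\xi^D$.

\begin{lem}\label{periods}
{\rm(a)} If\/ $0\neq\xi\in H^1(\Gamma_0)$, then $ds_\xi\neq0$ at $D_0$.
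Hence $\xi\mapsto\xi^D$ is injective on $H^1(\Gamma_0)$ for $D$ near
$D_0$.

{\rm(b)} Let $D$ be a bounded continuous subanalytic map from a simply
connected set into one stratum, with $t$ fixed. Then, in a flat frame,
$[\eta_D]$ is bounded, and $[\eta_D]-[\eta_{D_0}]^D\to0$ as $D\to D_0$.
\end{lem}

\begin{proof}
(a) If $ds_\xi=0$, then $\int\alpha\wedge\phi=0$ for all sections
$\phi$ of the dualizing sheaf. Taking $\phi$ holomorphic on
$\tilde\Gamma_0$, we find $\alpha=df$ there. Since $\xi\neq0$, there is
a closed path on $\Gamma_0$ along which the jumps of $f$ at the
singular points have a non-zero sum. For each arc of the path between
two singular points, take a third kind differential on
$\tilde\Gamma_0$ with the residues $\pm1$ at its ends. The sum $\phi$
of these differentials has simple poles, with zero total residue at
each singular point. So it is a section of the dualizing sheaf. But
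$\int df\wedge\phi$ is a non-zero multiple of the sum of the jumps, a
contradiction.

(b) By the triviality theorem \cite[Ch.~9]{vdD}, the parameter set
splits into finitely many pieces, on each of which a given flat cycle
is a subanalytic family of loops staying away from the poles. By
Crofton's formula and uniform finiteness, the projections of these
loops have bounded length, and length $O(r)$ inside any disc of radius
$r$. This proves the boundedness.

Now let the discs have radius $r$. Represent $[\eta_{D_0}]$ by
$\eta_{D_0}-d(\chi U)$. Here $U$ is the local primitive of $\eta_{D_0}$
vanishing over the center of a disc, and $\chi$ is a cut-off function
equal to $1$ on the concentric disc of radius $r/2$. Inside the discs
this form is $O(|d\zeta|)$, uniformly in $r$. Therefore the periods of
$[\eta_D]-[\eta_{D_0}]^D$ are $O(r)+o(1)$ as $D\to D_0$, and $r$ is
arbitrary.
\end{proof}

We also use the nilpotent orbit theorem \cite{Sch} in weight one. Let a
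family be equisingular on a polydisc outside the divisor
$z_1\cdots z_m=0$. After a substitution $z_i\mapsto z_i^k$, there is a
symplectic basis of $H_1(\tilde\Gamma)$ with single-valued $A$-cycles,
for which the period matrix is
\begin{equation}\label{tau}
\tau=\sum_{i=1}^m\frac{\log z_i}{2\pi i}M_i+\tau_0(z).
\end{equation}
Here $\tau_0$ is holomorphic, and the $M_i\geq0$ are real symmetric
matrices. Put $\Lambda=1+\sum\log|z_i|^{-1}$. Near the origin,
\begin{equation}\label{Imtau}
c\Bigl(I+\sum_i\log|z_i|^{-1}M_i\Bigr)\leq\Im\tau\leq C\Lambda I.
\end{equation}
Throughout, $c$ and $C$ denote positive constants.

\subsection{The energy}

Let $\mu_j(\zeta;D)$ be the branches of $\mu$. Following \cite{EO},
put
\[
\E(D)=\int_\C\sum_{j=1}^N
\bigl(|\mu_j(\zeta;D)|^2-|\mu_j(\zeta;0)|^2\bigr)\,d^2\zeta.
\]

\begin{lem}\label{energy}
The function $\E$ is continuous and definable in $(t,\theta,D)$. It
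tends to $+\infty$ as $D\to\infty$, locally uniformly in $(t,\theta)$.
Along a stratum with $t$ fixed,
\begin{equation}\label{dE}
\dot\E=2\int_{\tilde\Gamma}\Re\eta\wedge\Im\dot\eta
=2(\tilde x,\Re\dot\eta),
\end{equation}
and the Levi form of $\E$ is $\|\Re\dot\eta\|^2$.
\end{lem}

\begin{proof}
The integrand is $O(|\zeta-b_\nu|^{-1})$ at $b_\nu$ and
$O(|\zeta|^{-3})$ at infinity, locally uniformly in the parameters.
This gives the continuity. Parametric integrals of semialgebraic
functions are definable \cite{CM}.

Near $b_\nu$, the function $\sum_j|(\zeta-b_\nu)\mu_j|^2$ is
subharmonic, and its value at $b_\nu$ does not depend on $D$. By the
mean value inequality, a disc around $b_\nu$ contributes to $\E$ an
amount bounded below independently of $D$. The same holds at infinity.
The remaining integral tends to $+\infty$ with $D$, since the roots of
$P$ bound its coefficients.

Trivialize the normalized family so that $\zeta$ is preserved near the
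poles. Then the derivative of $\eta$ is $\dot\eta+df$, where $f$
vanishes near the poles. The term $df$ does not affect the variation of
$\int\Re\eta\wedge\Im\eta$. Using $\dot\eta\wedge\eta=0$, we get
(\ref{dE}). Finally, $[\eta]$ is holomorphic in a flat frame and
$\dot{\tilde x}=\Re\dot\eta$, so one more differentiation gives the
Levi form.
\end{proof}

\section{Unique solvability of the Boutroux system}\label{solv}

The sketch in \cite{K} treats the difference of two differentials
$\mu\,d\zeta$ as holomorphic on a common covering. However, this
difference has poles where sheets with different exponents are paired.
We therefore give another argument. In this section $t$ is fixed.

\begin{prop}\label{local}
For any $D_0$, the function $\E-s_\xi$ with $\xi=x(D_0)$ has a strict
local minimum at $D_0$.
\end{prop}

\begin{proof}
Let $R$ be this function minus its value at $D_0$. For non-singular
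$\Gamma_D$, the class $\sigma=[\eta_D]-[\eta_{D_0}]^D$ has no residues.
By (\ref{dE}), $dR=2\langle\Re\sigma,\Im d\sigma\rangle$, where the
brackets denote the cup product.

Resolve the singularities of the union of $D_0$ and the discriminant.
A neighborhood of $D_0$ is then covered by the images of finitely many
polydiscs in which (\ref{tau}) holds and the preimage of $D_0$ is a
union of coordinate hyperplanes. Let $a$ and $a'$ be the vectors of the
$A$- and $B$-periods of $\sigma$. The vector $a$ is single-valued. By
Lemma~\ref{periods}(b) it is bounded, hence holomorphic. After further
blow-ups, we may assume that
\[
a=z_1^{\alpha_1}\cdots z_g^{\alpha_g}\,u(z),\qquad u(0)\neq0.
\]
By compactness, it is enough to work near the center of one polydisc
whose hyperplane $z_1=0$ is mapped to $D_0$.

Let $r=|z_1|$. We integrate along the radius in $z_1$, with the other
coordinates fixed and non-zero. By Lemma~\ref{periods}(b), $a$ and $a'$
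tend to zero with $r$. In particular $\alpha_1\geq1$. Put
$\beta=\tau a-a'$. Since $da'=\tau\,da$, we have $d\beta=d\tau\,a$, and
$\beta\to0$ with $r$. Therefore
\[
r\partial_ra=\alpha_1a+O(r|a|),\qquad
\beta=\frac{M_1a}{2\pi i\alpha_1}+O(r|a|),
\]
uniformly in the other coordinates. In terms of $a$ and $\beta$,
\begin{align*}
dR&=2(\Re a\cdot\Im da'-\Re a'\cdot\Im da)\\
&=d(\bar a\cdot\Im\tau\,a)-\bar a\cdot d(\Im\tau)\,a
+2\Re\beta\cdot\Im da.
\end{align*}
Along the radius, the last two terms are
$O(\bar a\cdot M_1a+r|a|^2)\,dr/r$. Using the monomial form of $a$ to
integrate them, we get
\[
R=\bar a\cdot\Im\tau\,a+O(\bar a\cdot M_1a+r|a|^2).
\]
By (\ref{Imtau}), $R\geq c|a|^2$ near the center. By continuity, this
also holds on the divisor.

It remains to see that $a$ vanishes only over $D_0$. The restriction of
$\dot\eta$ to the part of $\Gamma$ over a fixed regular disc determines
$\dot D$. Hence
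$|\dot D|\leq C\|\Re\dot\eta\|\leq C\Lambda^{1/2}|\dot a|$. Integration
along the radius gives $|D-D_0|\leq C\Lambda^{1/2}|a|$. So every
hyperplane $z_i=0$ with $\alpha_i>0$ is mapped to $D_0$.
\end{proof}

\begin{thm}\label{unique}
For all $t$ and $\theta$, there is exactly one Boutroux curve. Its
modular parameter $D(t)$ is the only minimum point of $\E$. It is
continuous and definable in $(t,\theta)$.
\end{thm}

\begin{proof}
Let $\Xi$ be a subspace of $H^1(\Gamma_{D_*})$ for some $D_*$. By
Lemma~\ref{periods}(a), we may regard it as a subspace of
$H^1(\Gamma_D)$ for $D$ near $D_*$, and the common level sets of the
$s_\xi$, $\xi\in\Xi$, are manifolds there. Call them {\em slices}. We
also count $\C^g$ as a slice, with $\Xi=0$. A point $D$ of a slice is
{\em critical} if $x(D)\in\Xi$. By Proposition~\ref{local}, a critical
point is a strict local minimum of $\E$ on the slice. We prove two
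assertions by induction on the dimension of the slice.
\begin{itemize}
\item[(i)] A non-critical point $D_0$ is not a local minimum, and has
arbitrarily small neighborhoods whose intersection with
$\{\E<\E(D_0)\}$ is connected.
\item[(ii)] A relatively compact component of $\{\E<h\}$ contains
exactly one critical point.
\end{itemize}
In dimension zero, $\dim\Xi=2g$. Then $\Xi=H^1(\Gamma)$ by
Lemma~\ref{periods}(a), and both assertions are trivial.

{\em Assertion {\rm(i)} implies {\rm(ii)}.} A minimum point of $\E$ in
the component is critical by (i). Suppose there are two critical
points. Let $h_*<h$ be the infimum of the levels $h'$ for which they
are joined in $\{\E<h'\}$. Then both lie in a compact connected subset
$S$ of $\{\E\leq h_*\}$. The set $S$ contains no strict local minimum
at the level $h_*$. By (i), each point of $S$ lies in the closure of
exactly one component of $\{\E<h_*\}$, and this component is locally
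constant on $S$. So the two points are joined by a path in
$\{\E<h_*\}$. This contradicts the choice of $h_*$.

{\em The inductive step for {\rm(i)}.} Put $\xi_0=x(D_0)\notin\Xi$, and
normalize $\E$ and $s=s_{\xi_0}$ to vanish at $D_0$. Choose coordinates
$(s,q)$ on the slice, centered at $D_0$. The sets $s={\rm const}$ are
slices for $\Xi+\R\xi_0$. By Proposition~\ref{local}, $\E>s$ near the
origin, except at the origin itself.

Take a small closed ball $O$ in the $q$-space and a level $h>0$ with
$\E(0,\cdot)>h$ on $\partial O$. Take a smaller closed ball $O'$ on
which $\E(0,\cdot)<h$. For small $|s|$, these inequalities persist, and
$O'$ contains both the minimum points of $\E(s,\cdot)$ on $O$ and the
set $\{\E(s,\cdot)\leq0\}$. By (ii), the component of
$\{\E(s,\cdot)<h\}$ containing $O'$ has a single critical point $D_s$.
It is the only minimum point, so it is continuous in $s$. Moreover,
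$\{\E(s,\cdot)<0\}$ is empty or connected, since each of its components
contains a critical point.

We have $x(D_s)\in\Xi+\kappa_s\xi_0$. Cover a neighborhood of $D_0$ by
finitely many simply connected semialgebraic pieces of strata. Then
Lemma~\ref{periods} shows that $\kappa_s\to1$ as $s\to0$.
Proposition~\ref{local} at the point $D_s$ gives
\[
\E(D_{s'})\geq\E(D_s)+\kappa_s(s'-s)\qquad\text{for $s'$ near $s$}.
\]
Hence $\E(D_s)$ is strictly increasing near $s=0$. Thus the set
$\{\E(s,\cdot)<0\}$ is empty for $s\geq0$, while for $s<0$ it is
connected and contains $D_s$. This proves (i).

Now apply (ii) to $\C^g$. All the sublevel sets are bounded, and any
two points lie in one component of some sublevel set. So there is
exactly one critical point, and it is the only minimum point. Its
continuity and definability follow from Lemma~\ref{energy}.
\end{proof}

\section{Continuation of the algebraic relations}\label{cont}

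Fix the exponents. By analytic cell decomposition \cite{DM}, $\T$ is a
finite union of real analytic cells on which $D(t)$ is analytic. Let
$L$ be the graph of $D(t)$ over a small ball in an open cell. Let $Z$
be its Zariski closure in $\T\times\C^g$; it is irreducible. Choose a
dense Zariski open subset $Z^\circ\subset Z$ which is smooth over $\T$
and carries an equisingular family. Shrinking the ball, we may assume
that $L\subset Z^\circ$. Put
\[
y=[\eta]/2\pi i\in F^1V,
\]
and let $\tilde y$ be its image in $V/W_0$. The Boutroux system says
that $y$ is real.

We need two facts about an admissible graded-polarizable variation of
integral mixed Hodge structures $E$ on a smooth variety $Y$. Let $G$ be
the identity component of its algebraic monodromy group, and $\g$ the
Lie algebra of $G$.
\begin{itemize}
\item[(A)] At each point, $\g$ is a mixed Hodge substructure of
${\rm End}\,E$. In a flat frame, the Hodge filtration stays in one
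$G(\C)$-orbit. See \cite{A} and \cite[\S6]{GK}.
\item[(AS)] The Zariski closure of a flat frame in the algebraic frame
bundle of $E$ is a torsor under the algebraic monodromy group. If an
irreducible analytic germ $S$ is Zariski dense in $Y$, then its lift by
the flat frame has Zariski closure of dimension at least
$\dim S+\dim G$. See \cite[Theorem~1.3]{BT} and \cite{BCFN}.
\end{itemize}

\begin{prop}\label{linear}
{\rm(a)} The points $(z,\bar z)$, $z\in L$, are Zariski dense in
$Z\times\bar Z$.

{\rm(b)} At each point of $Z^\circ$, there is a real Hodge substructure
$K\subset H$ containing $\tilde x$, such that $\dot D\mapsto\dot\eta$
maps the tangent space to the fibre of $Z^\circ\to\T$ isomorphically
onto $K^{1,0}$.

{\rm(c)} In a flat frame over a simply connected subset of $Z^\circ$,
$y$ is a polynomial function of $\tilde y$ with real coefficients.
\end{prop}

\begin{proof}
Embed $L$ in $Z^\circ\times\bar Z^\circ$ by $z\mapsto(z,\bar z)$. Let
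$Y$ be the smooth locus of its Zariski closure, and $L_\C\subset Y$ its
complexification. The germ $L_\C$ has dimension $2n$, with $(t,\bar t)$
as coordinates. On $Y$ we consider $E=V\oplus V'$, where $V'$ is the
cohomology of the curve given by the second factor, and the algebraic
section $w=(y,\bar y)$. Along $L$, the space $V'$ is $V$ with the
conjugate Hodge filtration, and $w=(y,y)$. We work in a flat frame, at
a generic point of $L$.

{\em Step 1. The dimension of\/ $Y$.} Let $A\subset W_1V$ be the complex
span of the derivatives of $y$ at all points of $L$. Let
$\Delta\supset\Delta_A$ be the diagonals in $V\oplus V$ and
$A\oplus A$. Along $L_\C$, the coordinates of $w$ in the flat frame
stay in a translate of $\Delta_A$. This is an algebraic condition on
the frame, so it holds on the Zariski closure $\mathcal W$ of the lift
of $L_\C$. Hence the fibre of $\mathcal W\to Y$ has dimension at most
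$\dim\{\xi\in\g:\xi w\in\Delta_A\}$. By (AS),
\begin{equation}\label{lower}
\dim Y-2n\geq\dim\g w/(\g w\cap\Delta_A).
\end{equation}
The map $\mathcal W\to Y$ is a submersion at a generic point of the
lift. Differentiating the same condition along $\mathcal W$, we find
\begin{equation}\label{tangent}
\nabla w(TY)\subset\g w+\Delta_A.
\end{equation}

Write $TY=TL_\C\oplus T_0$, where $T_0$ consists of the vectors fixing
$t$ and $\bar t$. For such a vector, $\nabla w=(u,u')$, where $u$ and
$u'$ project into $H^{1,0}$ and $H^{0,1}$, respectively. These
projections determine the vector. So $u-u'$ defines an injection
$T_0\to H$. By (\ref{tangent}),
$\dim T_0\leq\dim\g w/(\g w\cap\Delta)$. Together with (\ref{lower}),
this forces equality in both estimates.

The antiholomorphic involution of $Y$ fixes $L$ and interchanges the
local systems $V$ and $V'$. Hence $\g w$ is invariant under the
interchange of the summands:
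\[
\g w=\{(u_++u_-,\,u_+-u_-):u_\pm\in A^\pm\}
\]
for some subspaces $A^\pm\subset V$ defined over $\R$. The equalities
just obtained mean that
\begin{equation}\label{Apm}
A^+\subset A,\qquad u-u':T_0\xrightarrow{\ \sim\ }A^-,\qquad
A^-\cap W_0=0.
\end{equation}

{\em Step 2. The Hodge structure.} The vector $w$ is real and lies in
$F^1$. By (A), $\xi\mapsto\xi w$ is a morphism of real mixed Hodge
structures $\g(-1)\to E$. The monodromy fixes the residues, so
$\g w\subset W_1E$. By strictness, $\g w=(W_{-1}\g)w$. Let $Q$ be the
image of $\g w$ in $W_1E/W_0E=H\oplus H'$. It is a Hodge substructure.
It depends on $w$ only through the residues, so it is flat. Let $Q^\pm$
be the images of $A^\pm$ in $H$, which are also flat. If $J$ is the Weil
operator of $H$, then that of $H\oplus H'$ is $(J,-J)$. Therefore
$JQ^+=Q^-$.

Now we use that the deformation parameters are complex. The vector
$u=\partial y/\partial\bar b_\nu$ along $L$ is a derivative with $t$
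fixed, so its image in $H$ has type $(1,0)$. Since $y$ is real,
$\partial w/\partial b_\nu=(\bar u,\bar u)$. By the second part of (A),
this vector lies in $F^1+\g w$. In $H\oplus H'$ we have
$F^1=H^{1,0}\oplus H^{0,1}$. Hence $(\bar u,0)$ is a Hodge component of
an element of $Q$, and so belongs to $Q$. Thus $u$ and $\bar u$ project
into $Q^+\cap Q^-$. By flatness, so does all of $A$. Then (\ref{Apm})
gives $Q^+\subset Q^-$. The dimensions are equal, so
\[
K:=Q^+=Q^-,\qquad JK=K.
\]

{\em Step 3. Conclusion.} By (\ref{Apm}), $\dim Y=2n+\dim K$. The
tangent space to $Z$ is the projection of $TY$. It is spanned by the
$n$ vectors $\partial/\partial b_\nu$ and by the projections of
$\partial/\partial\bar b_\nu$ and of $T_0$. The latter fix $t$ and have
$\dot\eta\in K^{1,0}$. So $\dim Z\leq n+\frac12\dim K$. Since
$Y\subset Z\times\bar Z$, equality holds, and (a) follows.

Therefore $G=G_1\times G_1$, where $G_1$ is the connected monodromy
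group of $V$ on $Z^\circ$. Let $\uu$ be the part $W_{-1}$ of its Lie
algebra. Then $A^\pm=\uu y$. Applying (\ref{tangent}) to the vectors
tangent to the first factor, we get $\nabla y(TZ)\subset\uu y$. This
condition is algebraic and holds at the generic points of $L$, so it
holds generically on $Z^\circ$. Hence, in a flat frame, $y$ stays in
the orbit $\mathcal O=\exp(\uu)y_0$ of a real vector $y_0$. The orbit
is closed, since the group is unipotent, so this remains true under
analytic continuation over all of $Z^\circ$.

The image of $\mathcal O$ in $V/W_0$ is the affine space
$\tilde y_0+K_\C$. Thus $\tilde x=-2\pi\Im\tilde y\in K$, and
$\dot\eta\in K^{1,0}$ along the fibres. The space $K$ is the image of
the residue vector under $\uu$, so by (A) it is a Hodge substructure at
every point. The dimension count gives (b).

By (\ref{Apm}), $\uu y_0\cap W_0=0$. So $y_0$ and $\tilde y_0$ have the
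same stabilizer in $\exp(\uu)$, and
$\mathcal O\to\tilde y_0+K_\C$ is an isomorphism of varieties defined
over $\R$. Its inverse is the polynomial map in (c).
\end{proof}

The graph of $D(t)$ cannot be continued analytically through the
boundaries of the cells. The next assertion replaces this continuation
by a minimization on $Z$.

\begin{prop}\label{contains}
If $t$ lies in the image of $Z^\circ$, then $(t,D(t))\in Z$.
\end{prop}

\begin{proof}
Let $X$ be a component of the fibre of $Z^\circ$ over $t$, let
$k=\dim X$, and let $X^{\rm cl}$ be the closure of $X$ in $\C^g$. If
$k=0$, then $K=0$. So $\tilde y$ is real, and $y$ is real by
Proposition~\ref{linear}(c). Thus $X$ is the Boutroux point.

Let $k>0$, and suppose that $x\neq0$ everywhere on $X^{\rm cl}$. Take a
resolution $\hat X\to X^{\rm cl}$ for which $\hat X\setminus X$ is a
divisor with normal crossings. Put $f=\E-\min_{X^{\rm cl}}\E$. The set
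$\{f\leq1\}\subset\hat X$ is compact. Cover it by finitely many
polydiscs in which (\ref{tau}) holds, and cut these into finitely many
sectors with flat frames. Let $\Lambda\geq1$ now be a global function
comparable to the functions $\Lambda$ of the polydiscs.

In each sector, $|x|\geq c$ in the flat frame. Otherwise $x\to0$ along
a sequence with a limit $D_0\in X^{\rm cl}$. The flat class $x(D_0)^D$
takes finitely many values on the part of the sector lying near $D_0$.
So Lemma~\ref{periods} gives $x(D_0)=0$, contrary to the assumption.
Further, $\tilde y$ is bounded in the sector, and
Proposition~\ref{linear}(c) gives $|x|\leq C|\tilde x|$. By
(\ref{tau}) and (\ref{Imtau}),
\begin{equation}\label{xbound}
c/\Lambda\leq\|\tilde x\|^2\leq C\Lambda.
\end{equation}

Give $X$ the metric $\|\Re\dot\eta\|^2$. By Lemma~\ref{energy}, it is a
K\"ahler metric with the potential $f$. Hence the Laplacian of $f$
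equals $4k$. Proposition~\ref{linear}(b) and (\ref{dE}) give
$|{\rm grad}\,f|=2\|\tilde x\|$.

In a polydisc, the $A$-periods of $\eta$ have single-valued
differentials and are bounded in the sectors. Hence they are
holomorphic. By (\ref{Imtau}), the metric is at most $C\Lambda$ times
the Euclidean one. This has two consequences. First, $e^{c\Lambda}$ is
integrable on $\{f\leq1\}$ for small $c$. Second, the flux of
${\rm grad}\,f$ through a tube of radius $r$ around the divisor is
$O(r|\log r|^C)$, and so tends to zero.

For $0<\epsilon\leq1$, let $V(\epsilon)>0$ be the volume of
$\{f<\epsilon\}$, and put
\[
I(\epsilon)=\int_0^\epsilon V(h)\,dh
=\int_{f<\epsilon}(\epsilon-f)\,d{\rm vol}.
\]
By Markov's inequality for $e^{c\Lambda}$, we have
$\Lambda\leq C\log(C/V)$ on at least half of the volume of
$\{f<\epsilon\}$. Green's formula and (\ref{xbound}) now give
\[
4kI=\int_{f<\epsilon}|{\rm grad}\,f|^2\,d{\rm vol}
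\geq c\int_{f<\epsilon}\frac{d{\rm vol}}\Lambda
\geq\frac{cV}{\log(C/V)}.
\]
Since $I'=V\geq I$, it follows that $I'\leq CI\log(C/I)$. Then
$\log\log(C/I)$ stays bounded as $\epsilon\to0$. This is impossible,
because $I\to0$.

Thus $X^{\rm cl}$ contains a Boutroux point. By Theorem~\ref{unique},
this point is $D(t)$.
\end{proof}

\begin{thm}\label{identity}
Fix any admissible exponents, that is, real, distinct at each pole, and
with zero sum. If a polynomial in $t,\bar t,D,\bar D$ vanishes at
$D=D(t)$ for all $t$ in a non-empty open subset of\/ $\T$, then it
vanishes at $D=D(t)$ for all $t\in\T$.
\end{thm}

\begin{proof}
Choose $L$ over a ball inside the given open set. By
Proposition~\ref{linear}(a), the polynomial vanishes on $Z$. The image
of $Z^\circ$ is dense in $\T$. By Proposition~\ref{contains} and the
continuity of $D(t)$, the whole graph of $D(t)$ lies in $Z$.
\end{proof}

\begin{cor}\label{generic}
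There is a dense open set $\T_0\subset\T$ with finitely many
components, whose complement is a finite union of real analytic
submanifolds of positive codimension, such that:

{\rm(a)} on $\T_0$, the function $D(t)$ is real analytic, and all the
Boutroux curves have the same topological type;

{\rm(b)} if the Boutroux curve is non-singular for at least one
$t\in\T$, then it is non-singular for all $t\in\T_0$.
\end{cor}

\begin{proof}
By Theorem~\ref{identity}, $Z$ is the Zariski closure of the whole
graph, and the definable set $\{t:(t,D(t))\notin Z^\circ\}$ has no
interior points. Take an analytic cell decomposition compatible with
this set and with $D(t)$, and let $\T_0$ be the union of the open
cells. Since $Z^\circ$ is connected and equisingular, (a) follows. In
(b), the non-singular curves form a non-empty Zariski open subset of
$Z$. This subset meets $Z^\circ$, and therefore contains it.
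\end{proof}

\section{Non-singular Boutroux curves in arbitrary rank}\label{appl}

Call the exponents {\em regular} if the Boutroux curve is non-singular
for some $t$, and hence for all $t\in\T_0$. By Theorem~\ref{unique},
the regular exponents form an open set. Call the exponents
{\em balanced} if the poles split into pairs so that, in each pair, the
exponents at one pole are the negatives of those at the other.

\begin{thm}\label{exist}
Let $N\geq2$ and $n+1=2m\geq4$. The closure of the set of the regular
exponents contains all the balanced exponents. In particular, for a
non-empty open set of exponents, the Boutroux curve is non-singular, of
genus $(m-1)N(N-1)-N+1$, for all $t$ outside finitely many submanifolds
of positive codimension.
\end{thm}

\begin{proof}
The problem is invariant under M\"obius transformations, so we may take
all the poles finite. Put the $k$-th pair at $\pm iq^k$,
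$k=1,\dots,m$, where $q>0$ is small. Number the exponents at $iq^k$ so
that $(-1)^k\theta_{kj}$ increases with $j$. Let $\Gamma_0$ be the
union of the graphs of the differentials
\[
\eta_j=2i\sum_{k=1}^m\frac{\theta_{kj}\,q^k}{\zeta^2+q^{2k}}\,d\zeta,
\qquad j=1,\dots,N.
\]
For $j\neq l$, the $k$-th term dominates in $\eta_j-\eta_l$ at
$\zeta=\pm q^k$, and its sign alternates with $k$. So all the $2m-2$
zeros of $\eta_j-\eta_l$ are real and simple. After an arbitrarily
small balanced change of the exponents, no three graphs meet, and
$\Gamma_0$ is nodal. Each $\Re\eta_j$ has a single-valued primitive
which vanishes on the real line. Thus $\Gamma_0$ is the Boutroux curve.

Choose distinct real numbers $\rho_j$ with zero sum, and add
$\epsilon\rho_j$ to the exponent $\theta_{1j}$ at the pole $iq$ only.
The new Boutroux curve $\Gamma_\epsilon$ tends to $\Gamma_0$ as
$\epsilon\to+0$. We show that all the nodes open.

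Near a node $e$ joining the sheets $j$ and $l$, the family has the form
$u_1u_2=\lambda_e$, where $u_1,u_2,\lambda_e$ depend holomorphically on
$(\epsilon,D)$. Let $2\pi i\,y_e$ be the period of $\eta$ over a small
circle around $e$ on the sheet $j$. It changes sign when $j$ and $l$
are interchanged. Since $d\eta$ is a non-degenerate form on the ambient
surface, $y_e$ is $\lambda_e$ times a non-vanishing function. On
$\Gamma_\epsilon$, the numbers $y_e$ are real. Put $Y=\max|y_e|$. The
components of $\Gamma_0$ are rational, so a form $\dot\eta$ on
$\Gamma_0$ is determined by its residues at the nodes. Hence
$|D-D_0|=O(\epsilon+Y)$.

The residue theorem on the sheet $j$ gives the current law
\begin{equation}\label{current}
\epsilon\rho_j+\sum_{e\text{ on sheet }j}y_e=0.
\end{equation}
In particular, $Y\geq c\epsilon$. Next, expand $\eta$ in a Laurent
series in each neck. The real part of the period over a cycle through
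some nodes is $\sum y_e\log|\lambda_e|$ plus an analytic function of
$(\epsilon,D)$ vanishing at $\Gamma_0$. Here $y_e$ is taken on the
sheet from which the cycle enters $e$. All these real parts are zero on
$\Gamma_\epsilon$. So there are numbers $U_j$ with zero sum such that
\begin{equation}\label{voltage}
y_e\log|y_e|^{-1}=U_j-U_l+O(Y),
\end{equation}
and $U_j=O(Y\log Y^{-1})$.

Multiply (\ref{voltage}) by $y_e$, sum over the nodes, and use
(\ref{current}). This gives
\[
Y^2\log Y^{-1}\leq C\epsilon Y\log Y^{-1}+CY^2,
\]
so $Y=O(\epsilon)$. Then (\ref{voltage}) becomes
$y_e\log\epsilon^{-1}=U_j-U_l+O(\epsilon)$. Any two sheets are joined
by $2m-2$ nodes. Substituting into (\ref{current}), we find
\[
y_e=-\frac{\epsilon(\rho_j-\rho_l)}{(2m-2)N}
+O\Bigl(\frac{\epsilon}{\log\epsilon^{-1}}\Bigr).
\]
For small $\epsilon>0$, all the $y_e$ are non-zero, and
$\Gamma_\epsilon$ is non-singular. It remains to apply
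Corollary~\ref{generic}.
\end{proof}

\begin{rem}\label{sharp}
Both cases of Corollary~\ref{generic} occur. Let $N\geq3$ be odd, and
let the set of the exponents at each pole be symmetric about zero. By
uniqueness, the Boutroux curve is invariant under $\mu\mapsto-\mu$.
Hence it has the component $\mu=0$. Being connected, it is singular for
every $t$.
\end{rem}

\begin{rem}
The paths through the singular points cannot be omitted from
(\ref{B}). For balanced exponents and any $t$, every numbering of the
exponents within the pairs gives a union of $N$ graphs. On its
normalization, all the periods of $\eta$ are imaginary. Different
numberings give different curves in general.
\end{rem}

\begin{rem}
Theorem~\ref{identity} and Corollary~\ref{generic} hold for all the
admissible exponents and any number of poles. However, we have not
determined which exponents are regular when the number of poles is odd,
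or far from the balanced ones. We also do not treat the irregular
singularities. Step~2 in the proof of Proposition~\ref{linear} uses
$[\eta]\in F^1$, and this fails in general when $\eta$ has poles of
higher order.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} Y.~Andr\'e, Mumford--Tate groups of mixed Hodge structures
and the theorem of the fixed part, Compositio Math. {\bf82} (1992),
1--24.

\bibitem{BT} B.~Bakker and J.~Tsimerman, Functional transcendence of
periods and the geometric Andr\'e--Grothendieck period conjecture,
arXiv:2208.05182.

\bibitem{BU} G.~Baldi and D.~Urbanik, Effective atypical intersections
and applications to orbit closures, arXiv:2406.16628.

\bibitem{Be} M.~Bertola, Boutroux curves with external field:
equilibrium measures without a minimization problem, arXiv:0705.3062.

\bibitem{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo,
A differential approach to Ax--Schanuel, I, arXiv:2102.03384.

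\bibitem{CM} R.~Cluckers and D.~J.~Miller, Stability under integration
of sums of products of real globally subanalytic functions and their
logarithms, Duke Math. J. {\bf156} (2011), 311--348.

\bibitem{D} P.~Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES
{\bf44} (1974), 5--77.

\bibitem{vdD} L.~van den Dries, {\em Tame Topology and O-minimal
Structures}, Cambridge University Press, 1998.

\bibitem{DM} L.~van den Dries and C.~Miller, On the real exponential
field with restricted analytic functions, Israel J. Math. {\bf85}
(1994), 19--56.

\bibitem{EO} B.~Eynard and S.~Oukassi, Existence of Boutroux curves,
$g$-functions and spectral networks from Newton's polygon,
arXiv:2411.11608.

\bibitem{F} S.~Filip, Splitting mixed Hodge structures over affine
invariant manifolds, Ann. of Math. {\bf183} (2016), 681--713.

\bibitem{GK} Z.~Gao and B.~Klingler, The Ax--Schanuel conjecture for
variations of mixed Hodge structures, Math. Ann. {\bf388} (2024).

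\bibitem{GKN} S.~Grushevsky, I.~Krichever and C.~Norton,
Real-normalized differentials: limits on stable curves,
arXiv:1703.07806.

\bibitem{K} A.~A.~Kapaev, Monodromy approach to the scaling limits in
the isomonodromy systems, arXiv:nlin/0211022.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, Wall-crossing structures
in Donaldson--Thomas invariants, integrable systems and mirror
symmetry, arXiv:1303.3253.

\bibitem{Sch} W.~Schmid, Variation of Hodge structure: the
singularities of the period mapping, Invent. Math. {\bf22} (1973),
211--319.

\bibitem{S} K.~Strebel, {\em Quadratic Differentials}, Springer, 1984.

\end{thebibliography}
\end{document}
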